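\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\off}{\mathrm{off}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Gapped topological phases of dipolar particles in many-lobed Wannier orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a periodic one-body potential is enough to drive dipolar particles on a square lattice into gapped topological phases with fractionally charged excitations. The hopping is uniform, and the $1/r^3$ repulsion is kept at all distances. For hard-core bosons and for spinless fermions, we construct a potential that realizes the quantum double of any finite group. Examples include a $Z_2$ liquid with half-charged holons, its fermionic $Z_4$ counterpart, and non-Abelian anyons of charge $1/2$. The construction uses Wannier orbitals with several distant lobes, and all corrections are bounded uniformly in the system size. The result establishes existence; the energy scales are not optimized for experiment.
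\end{abstract}
\maketitle

A topological phase has a gap, ground states that no local measurement can tell apart, and excitations with fractional statistics~\cite{Wen}. When particle number is conserved, the excitations may also carry a fraction of a particle. Standard examples are the resonating-valence-bond (RVB) liquid of the quantum dimer model (QDM)~\cite{RK,MS}, Kitaev's quantum doubles~\cite{Kitaev}, and bosonic models with fractional charge~\cite{Motrunich,Levin}. Their Hamiltonians were chosen for theoretical convenience. In a cold gas, the form of the interaction is fixed by nature, and it is mainly the external potential that can be shaped.

Sun, Zhao, and Liu~\cite{SZL} proposed to use this freedom by placing dipolar particles in elongated Wannier orbitals, which then behave as dimers. They inferred an orbital RVB phase of bosons from the phase diagram of the triangular QDM and left the fermionic case open. Their mapping omits the dipolar tail, although no small parameter suppresses it: for point dipoles, the first omitted coupling is $(2/3)^3\approx0.3$ times that between parallel dimers. Since then, numerical evidence for topological liquids has been found for short-range bosons~\cite{Roy}, dipolar spins~\cite{Yao}, and Rydberg arrays~\cite{Verresen}, and signatures have been observed in the last of these~\cite{Semeghini}. Interaction tails remain an obstacle, because they split the dimer coverings that should resonate~\cite{Sahay,Zeng}.

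The closest rigorous results concern blockade structures. Maier, B\"uchler, Lang, and Fell constructed two-body Hamiltonians with Abelian and non-Abelian quantum double order~\cite{Maier,Buchler}, and recently proved that they are gapped~\cite{Fell}. These models have a step-like interaction on a designed graph and no conserved particle number. The proof uses exact local symmetries, which a power-law tail would break. Perturbative gadgets can generate much more general effective Hamiltonians~\cite{BH}, but at fixed couplings their standard error bounds grow with the volume~\cite{BDLT} and do not imply a gap.

In this letter, we prove topological order for the untruncated dipolar Hubbard model on the square lattice,
\begin{align}
H={}&-t\sum_{\langle xy\rangle}(a_x^\dagger a_y+\mathrm{h.c.})+\sum_xW_xn_x\nonumber\\
&+V\sum_{x<y}\frac{n_xn_y}{|x-y|^3}.
\label{eq:H}
\end{align}
The particles are hard-core bosons ($q=1$) or spinless fermions ($q=2$), and $W$ includes the chemical potential. Let $G$ be a finite group and $\chi:G\to\mathbb R/\mathbb Z$ a homomorphism, with values written in $[0,1)$. We show that there are a period $\ell$ and constants $\gamma,c_0>0$ with the following property. For every sufficiently small $V/t>0$, there is an $\ell$-periodic $W$ such that, on all large tori of $L\times L$ periods:

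(i) $H$ has as many low-lying states as the quantum double of $G$ has ground states. Their splitting is $O(e^{-c_0L})$, and the gap above them is at least $\gamma V$.

(ii) Up to errors $O(e^{-c_0L})$, these states are locally indistinguishable, and a number-conserving quasilocal unitary $\cU$ produces them from the quantum double ground states.

(iii) Fluxes $g$ and $g^{-1}$ can be separated arbitrarily far at bounded energy. When they are more than $2\rho$ periods apart, the excess particle number within $\rho$ periods of $g$ is $q\chi(g)+O(\rho^{-1/2})$.

To our knowledge, this is the first proof of topological order, and of charge fractionalization, for particles interacting through a pure dipolar repulsion. We first construct $W$ and then bound the corrections.

\textit{Many-lobed orbitals in a 2D lattice.}
Our first aim is to reproduce an arbitrary periodic, finite-range model
\begin{equation}
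H_{\rm orb}=-\sum_{i<j}t_{ij}(b_i^\dagger b_j+\mathrm{h.c.})+\sum_i\mu_in_i+\sum_{i<j}V_{ij}n_in_j,
\label{eq:orb}
\end{equation}
with $t_{ij},V_{ij}\ge0$ and a planar hopping graph. The interaction graph need not be planar.

To each $i$ we assign a finite connected set $\Omega_i$ of lattice sites, with no two sets overlapping or adjacent. All other sites are called barriers. For each $t_{ij}>0$ there is a barrier site $z$, the bridge, whose only non-barrier neighbors are one site $x\in\Omega_i$ and one site $y\in\Omega_j$.

Choose any normalized function $\phi>0$ on $\Omega_i$. With the potential $t\sum_y\phi_y/\phi_x$, summed over the neighbors of $x$ in $\Omega_i$, the one-body Hamiltonian of this set is
\begin{equation}
h_i=t\sum_{\langle xy\rangle\subset\Omega_i}\phi_x\phi_y
\Big(\frac{a_x}{\phi_x}-\frac{a_y}{\phi_y}\Big)^{\!\dagger}
\Big(\frac{a_x}{\phi_x}-\frac{a_y}{\phi_y}\Big).
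\end{equation}
If $h_i\psi=0$, the vector $a_x\psi/\phi_x$ is independent of $x$. Since $a_x^2=0$, every $a_x$ annihilates this vector, so it is a multiple of the vacuum. For either statistics, the kernel of $h_i$ is therefore spanned by $|0\rangle$ and the one-particle orbital $|\phi\rangle$, with a gap proportional to $t$. We set $b_i=|0\rangle\langle\phi|$.

On a bridge we take $W_z=t^2w_z$ with $w_z=\phi_x\phi_y/t_{ij}$, and on the other barriers $W_z=t^3$. Here $t$ is large in the energy unit of the solvable model introduced below. Virtual hopping onto a bridge gives
\begin{equation}
-w_z^{-1}(\phi_xb_i+\phi_yb_j)^\dagger(\phi_xb_i+\phi_yb_j),
\label{eq:bridge}
\end{equation}
which contains the desired $t_{ij}$. A $t$-independent constant added to $W$ on $\Omega_i$ cancels the diagonal part of Eq.~\eqref{eq:bridge} and supplies $\mu_i$.

\textit{Dipolar interactions.}
Particles in two different orbitals interact with strength
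\[
\widetilde V_{ij}=V\sum_{x\in\Omega_i,\,y\in\Omega_j}\frac{\phi_x^2\phi_y^2}{|x-y|^3}.
\]
Reference~\cite{SZL} enhances selected couplings by elongating the orbitals. We extend this idea by giving each orbital a separate lobe for every partner.

Draw the hopping graph in the plane with period one, representing vertices by small discs and edges by smooth arcs. In disc $i$, mark one point for each $j$ with $V_{ij}>0$, and one spare point. For each interacting pair, drag one of its two points to a distance $\eta$ from the other, along a path that avoids all other marked points and their translates. This motion is generated by a smooth periodic vector field supported near the moving point. The flow stretches the discs and arcs but creates no crossings. As $\eta\to0$, all distances between marked points that are not partners stay bounded below.

Now overlay a lattice of spacing $1/\ell$, with $\ell$ large. Start $\Omega_i$ from the sites within two spacings of the deformed disc. Among the sites within two spacings of an arc, take a shortest path from a neighbor of one such set to a neighbor of the other. Its middle site is the bridge, and its two halves are added to the respective sets. This gives the geometry required above.

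Move each marked point to the nearest site, and let $d_{ij}\le2\eta\ell$ be the distance between partners in lattice units. Put $V=V_0(\eta\ell)^3$, and give both partners the probability
\[
p_{ij}=(V_{ij}d_{ij}^3/V)^{1/2}\le(8V_{ij}/V_0)^{1/2}.
\]
We fix $V_0$, independently of $\eta$ and $\ell$, so that $\sum_jp_{ij}<1$. The spare point takes the remaining probability. Finally, set $\phi^2=(1-\zeta)p+\zeta/|\Omega_i|$ with small $\zeta>0$.

At $\zeta=0$ the partner lobes give exactly $V_{ij}$. Any other two lobes, $s$ periods apart, contribute at most $V_0\eta^3/s^3$. Since $s^{-5/2}$ is summable in 2D,
\begin{equation}
\max_i\sum_{j\ne i}|\widetilde V_{ij}-V_{ij}|(1+r_{ij})^{1/2}\le CV_0\eta^3+C_{\eta,\ell}V_0\zeta,
\label{eq:tail}
\end{equation}
where $r_{ij}$ is the distance between the unit cells of $i$ and $j$. The entire tail is thus controlled by small parameters.

\textit{The orbital model.}
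We next choose $H_{\rm orb}$, starting from a solvable model that it should reproduce. The unit cells are the faces $f$ of a coarse square lattice. Its edges point right or up and carry elements $g_e\in G$. The flux through a face is $g_f=g_1g_2g_3^{-1}g_4^{-1}$, and we define
\[
\theta_f=\chi(g_1)+\chi(g_2)-\chi(g_3)-\chi(g_4)\in(-2,2).
\]
Each cell contains a square block of ``data'' orbitals with even side, and the blocks form a square grid. Consider bosons first. Two groups of $|G|$ orbitals store the two edges belonging to the cell, each through the position of one boson. Three more orbitals are filled, in a fixed order, with
\begin{equation}
m_f=1-\lfloor\theta_f\rfloor=1-\theta_f+\chi(g_f)
\label{eq:m}
\end{equation}
bosons, and the rest are empty. We call $f$ valid if its four edges and its other data orbitals obey these rules. This way of binding charge to a defect follows Refs.~\cite{Motrunich,Levin}.

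Let $Q_f$ project on the configurations in which $f$ is invalid or $g_f\ne1$. At a vertex $v$, let $\mathcal G_v$ be the average of the $|G|$ gauge transformations, each updating the four adjacent $m_f$. Set $Q_v=1-\mathcal G_v$ if these four faces are valid, and $Q_v=0$ otherwise. Gauge transformations preserve validity and conjugate the fluxes, so all these projectors commute. Their common kernel is the ground space of the quantum double~\cite{Kitaev}. They conserve particle number, because the sum of $\theta_f$ around $v$ involves only edges that do not change. Their off-diagonal matrix elements are nonpositive.

For fermions, attach a pendant orbital $i'$ to each data orbital $i$. Use the pairs $B_i^\dagger=\pm b_i^\dagger b_{i'}^\dagger$ as bosons, with opposite signs on the two sublattices. The four hops $i\to j$, $j\to j'$, $i'\to i$, $i\to j$ send $b_i^\dagger b_{i'}^\dagger$ to $-b_j^\dagger b_{j'}^\dagger$. For neighboring $i$ and $j$ they therefore act as $+B_j^\dagger B_i$. We add the projectors $(n_i-n_{i'})^2$ to the list, and multiply each $Q_f$ and $Q_v$ by the projector on paired states in a box containing its support.

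In either case, each projector acts in a box of data orbitals. It is the sum of a diagonal part and terms $-s(|\xi_n\rangle\langle\xi_0|+\mathrm{h.c.})$ with $s>0$. Here $\xi_0,\dots,\xi_n$ are configurations of the box, and $|\xi_k\rangle=b_{j_k}^\dagger b_{i_k}|\xi_{k-1}\rangle$ is a hop between neighbors.

We generate each such term with a clock $\alpha$~\cite{Feynman}, whose steps are enforced by repulsion, in the spirit of Refs.~\cite{BH,Stastny}. A clock consists of a ring of orbitals $s_0,\dots,s_{2n+1}$ and of transit orbitals $\tau_1,\dots,\tau_n$, where $\tau_k$ is linked to $i_k$ and $j_k$. There are no other hopping links, so the hopping graph is planar. The clock is at rest if, among its own orbitals, only $s_0$ is occupied. Two clocks are neighbors if their boxes overlap. Each position on the ring imposes a condition:

(a) At $s_0$, the clock's transit orbitals are empty.

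(b) At $s_{2k+1}$, they are empty, the box is in $\xi_k$, and all neighboring clocks are at rest.

(c) At $s_{2k}$ with $k\ge1$, condition (b) holds except that $i_k$, $\tau_k$, and $j_k$ are unconstrained.

Let $Y$ be the set of orbitals mentioned in these conditions. Let $e_s$ count the occupations that violate the condition at $s$; it is an affine function of the $n_i$. With $N_\alpha$ the number of particles on the ring, define
\[
\Phi_\alpha=\sum_sn_se_s+(N_\alpha-1)\sum_{i\in Y}n_i+(|Y|+1)(N_\alpha-1)^2.
\]
This is a nonnegative integer. It vanishes exactly when the ring holds one particle and the corresponding condition is met. The second term makes all pair couplings nonnegative. Hence
\begin{equation}
H_{\rm orb}=\sum_\alpha\big(J_2\Phi_\alpha+J_3K_\alpha-\lambda_\alpha\sqrt{J_3}\,T'_\alpha\big)
\label{eq:clock}
\end{equation}
has the form of Eq.~\eqref{eq:orb}. Here $K_\alpha=3\sum_{s\ne s_0}n_s-T_\alpha$, while $T'_\alpha$ is unit hopping on the links at $s_0$ and $T_\alpha$ is unit hopping on all other links of $\alpha$.

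Let $I_\alpha$ project on the rest state, and let $Z_\alpha$ project on $\Phi_\alpha=n_{s_0}=0$. On states with all $\Phi_\beta=0$, the last two terms of Eq.~\eqref{eq:clock} project to $h_\alpha+X_\alpha+X_\alpha^\dagger$, where
\[
h_\alpha=J_3Z_\alpha K_\alpha Z_\alpha,\qquad
X_\alpha=-\lambda_\alpha\sqrt{J_3}\,Z_\alpha T'_\alpha I_\alpha .
\]
Both operators commute with every $\Phi_\beta$, and with $h_\beta$ for $\beta\ne\alpha$. Indeed, they act only when all neighbors are at rest, and they do not change the orbitals that enter the conditions of any other clock.

Within $Z_\alpha$, hopping connects $(s_1,\xi_0)$ to $(s_{2n+1},\xi_n)$ by a chain of $m=4n+1$ states. The remaining states have zero, two, or three particles on some $\{i_k,\tau_k,j_k\}$, and form separate chains of at most three states. Thus $h_\alpha\ge J_3Z_\alpha$. With the nearby clocks at rest,
\begin{align}
-X_\alpha^\dagger h_\alpha^{-1}X_\alpha={}&-\lambda_\alpha^2\big[M_{11}|\xi_0\rangle\langle\xi_0|+M_{mm}|\xi_n\rangle\langle\xi_n|\nonumber\\
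&+M_{1m}(|\xi_n\rangle\langle\xi_0|+\mathrm{h.c.})\big],
\label{eq:second}
\end{align}
where $M=(3-\mathsf A)^{-1}$ and $\mathsf A$ is the adjacency matrix of the chain. All entries of $M$ are positive, so we can choose $\lambda_\alpha^2M_{1m}=s$.

A clock with $n=0$, having the single link $s_0s_1$, gives $-\lambda_\alpha^2|\xi_0\rangle\langle\xi_0|/3$. Such clocks produce any diagonal operator on a box, up to a constant. We can therefore make the terms~\eqref{eq:second} add up to the sum of the solvable projectors plus a constant.

The construction has produced four levels of nonnegative operators $h_c$, which we call checks. Level 1 consists of the $h_i$ and, for each cell, the sum of $W_zn_z$ over its barriers. Levels 2 and 3 are the $J_2\Phi_\alpha$ and the $h_\alpha$. Level 4 consists of the solvable projectors. Each $\Omega_i$ is assigned as a whole to the cell of $i$. An operator on orbitals is extended to the lattice by multiplying it by the projectors on $\ker h_i$ for the orbitals involved.

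We also multiply each level-4 check by $I_\alpha$ for all clocks whose boxes meet its support. Then all checks commute, and their common kernel is the quantum double ground space. Their range in cells and their number per cell do not depend on $J_2,J_3,\eta,\ell,\zeta$, or $t$.

\textit{Control of the corrections.}
We need a stability estimate that tolerates power-law tails, non-Abelian checks, and widely different energy scales. We use iterated Schrieffer--Wolff rotations, as in Refs.~\cite{BHM,DeRoeck} and especially Yin and Lucas~\cite{YL}, who treated long-range perturbations of stabilizer codes. The version derived here applies to general commuting checks, with a threshold independent of their strengths and of the dimension of a cell.

Let $Q_c$ project on the range of $h_c$, with $h_c\ge J_cQ_c$ and $J_c\ge1$. Write $H_0=\sum_ch_c$, $J=\min_cJ_c$, and $P_\Gamma=\prod_{c\in\Gamma}(1-Q_c)$. A \emph{term} $O_S$ is a number-conserving operator that acts on a set $S$ of cells and commutes with all checks not contained in $S$ (cf.\ Ref.~\cite{Verreet}). The set $S$ need not be connected. Any number-conserving operator becomes a term when its support is thickened by the range of the checks.

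For a subset $\sigma$ of the checks in $S$, let $\Pi_\sigma$ project on the states that violate exactly those checks within $S$. Put $P_S=\Pi_\emptyset$ and $J_\sigma=\sum_{c\in\sigma}J_c$. Let $|O_S|$ be the largest row or column sum of the matrix $\|\Pi_\sigma O_S\Pi_{\sigma'}\|$. This norm is submultiplicative, does not grow when $S$ is enlarged, and obeys $\|O_S\|\le|O_S|\le e^{C|S|}\|O_S\|$. The weight
\[
w_\kappa(S)=e^{\kappa|S|}(1+\diam S)^{1/2}
\]
is submultiplicative under unions of overlapping sets.

We distinguish two kinds of sums of Hermitian terms. A \emph{free} sum $F$ is arbitrary. In an \emph{anchored} sum $D$, each term comes with a set $\Gamma$ of checks such that $D_SP_\Gamma=0$. Their norms are
\begin{align*}
\|F\|_\kappa&=\max_u\sum_{F_S:\,u\in S}|F_S|\,w_\kappa(S),\\
[D]_\kappa&=\max_u\sum_{D_S}\ \sum_{c\in\Gamma:\,u\in S\cup\supp c}\frac{|D_S|\,w_\kappa(S)}{J_c},
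\end{align*}
where $u$ runs over cells. An anchored term thus needs to be small only in comparison with the checks that anchor it.

Let $A$ be a sum of anti-Hermitian terms, and write $\ad=[A,\cdot\,]$. Only overlapping terms fail to commute. Summing over a common cell and using $|S|e^{-\delta|S|}\le1/e\delta$ gives $\|\ad F\|_{\kappa-\delta}\le4\|A\|_\kappa\|F\|_\kappa/e\delta$. Applying this $n$ times with $\delta/n$ yields
\begin{equation}
\frac1{n!}\|\ad^nF\|_{\kappa-\delta}\le\big(4\|A\|_\kappa/\delta\big)^n\|F\|_\kappa.
\label{eq:Lie}
\end{equation}
The same counting works for $[D]_\kappa$, provided that the commutators keep their anchors.

Now consider $H_0+D+F$ with $d=[D]_\kappa$ and $v=\|F\|_\kappa\le J\delta/8$. Let $F_T^\off=(1-P_T)F_TP_T+\mathrm{h.c.}$, and let $A$ be the sum of the terms
\[
A_{T,\sigma}=\Big(\sum_{c\in\sigma}h_c\Big)^{-1}\Pi_\sigma F_TP_T-\mathrm{h.c.},\qquad\sigma\ne\emptyset .
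\]
Then $[A,H_0]=-F^\off$ and
\begin{equation}
\sum_\sigma J_\sigma|A_{T,\sigma}|\le|F_T|.
\label{eq:A}
\end{equation}
In particular, $\|A\|_\kappa\le v/J$. Both $F^\off$ and $F-F^\off$ have norm at most $v$.

The term $A_{T,\sigma}$ commutes with $Q_c$ for every $c\notin\sigma$. Hence $[A_{T,\sigma},D_S]$ keeps the anchor $\Gamma$ if $\sigma\cap\Gamma=\emptyset$. We collect these commutators in $\ad_0D$ and the others in a free sum $\ad_1D$. The latter obeys a bound with no loss in $\kappa$:
\begin{equation}
\|\ad_1D\|_\kappa\le4dv.
\label{eq:key}
\end{equation}
To see this, fix a cell $u$. If $u\in T$, sum first over the $D_S$ anchored on some $c\in\sigma$. Their total weighted norm is at most $J_\sigma d$, and Eq.~\eqref{eq:A} absorbs $J_\sigma$. If $u\in S$, sum first over the $A_{T,\sigma}$ whose $\sigma$ contains a given $c\in\Gamma$. Their total is at most $v/J_c$, and the remaining sum is at most $d$. Each case contributes at most $2dv$.

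We now use the identities
\begin{align*}
e^{\ad}D&=e^{\ad_0}D+\int_0^1e^{(1-s)\ad}\,\ad_1\,e^{s\,\ad_0}D\,ds,\\
e^{\ad}H_0&=H_0-\int_0^1e^{s\,\ad}F^\off\,ds .
\end{align*}
Together with Eqs.~\eqref{eq:Lie} and \eqref{eq:key}, they give
\begin{gather}
e^A(H_0+D+F)e^{-A}=H_0+D'+(F-F^\off)+F',\nonumber\\
[D']_{\kappa-\delta}\le(1+8v/J\delta)\,d,\label{eq:step}\\
\|F'\|_{\kappa-2\delta}\le16v\,(d+v/J\delta),\nonumber
\end{gather}
where $D'=e^{\ad_0}D$.

\textit{The effective Hamiltonian.}
We take $J_3$, $J_2$, $1/\eta$, $\ell$, $1/\zeta$, and $t$ large in this order, each depending on the earlier ones. A free or anchored sum is called negligible if its norm tends to zero in this limit, for every $\kappa$ and uniformly in $L$. We include the levels of checks in $H_0$ one at a time. Adding a level requires thickening the supports, and the new norms at $\kappa$ are bounded by a constant times the old ones at $C(\kappa+1)$. Negligible sums therefore stay negligible.

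Equation~\eqref{eq:step} gives a projection rule. Suppose that the terms of $F$ have bounded $|S|$, that $\|F\|_\kappa$ stays bounded as $J\to\infty$, and that all other corrections to $H_0$ are negligible. Then $F'$ is negligible. If $\Gamma$ is a bounded set of nearby checks containing those in $S$, then
\[
(F_S-F_S^\off)P_\Gamma=P_\Gamma F_SP_\Gamma .
\]
We may replace $F_S-F_S^\off$ by any term of comparable support and norm that acts in the same way on $P_\Gamma$. The differences form an anchored sum of norm $O(1/J)$.

For level 1, write $H=H_0+X+X'+Y'$. Here $X$ is the hopping between orbitals and barriers, $X'$ is the hopping between barriers, and $Y'$ contains the dipolar interaction and the $t$-independent potentials. Let
\[
A=-\sum_{\langle zx\rangle}\frac{t}{W_z}(a_z^\dagger a_x-\mathrm{h.c.}),
\]
summed over the bonds in $X$. Then $[A,\sum_zW_zn_z]=-X$ and $\|A\|_\kappa=O(1/t)$. The sums $X$, $X'$, and $\sum_ih_i$ have norm $O(t)$. By Eq.~\eqref{eq:Lie}, $e^AHe^{-A}=H_0+X'+F$ up to a free sum of norm $O(1/t)$, where
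\[
F=Y'+\tfrac12[A,X]+\Big[A,\sum_ih_i+X'\Big]
\]
has bounded norm. The sum $X'$ is anchored on the barrier checks and has anchored norm $O(1/t)$.

Apply the projection rule to $F$. Its last part changes the number of particles on barriers and projects to zero. Its middle part gives Eq.~\eqref{eq:bridge} on the bridges and $O(1/t)$ elsewhere. By Eq.~\eqref{eq:tail}, the result is $H_{\rm orb}$ up to negligible sums.

For level 2, we move $J_2\Phi_\alpha$ into $H_0$ and apply the rule to the rest of Eq.~\eqref{eq:clock}. This leaves $\sum_\alpha(h_\alpha+X_\alpha+X_\alpha^\dagger)$.

For level 3, we move $h_\alpha$ into $H_0$ and rotate with $A=\sum_\alpha(h_\alpha^{-1}X_\alpha-\mathrm{h.c.})$, whose norm is $O(J_3^{-1/2})$. Its terms commute with all earlier checks, so the existing anchors are kept. Up to negligible sums, the rotation leaves $\frac12[A,\sum_\beta(X_\beta+X_\beta^\dagger)]$. When the nearby checks are satisfied, the contributions with $\alpha\ne\beta$ vanish, since neighbors exclude each other and the other pairs commute. Those with $\alpha=\beta$ act as in Eq.~\eqref{eq:second}. They can thus be replaced by the level-4 checks, at the cost of an anchored sum of norm $O(1/J_3)$.

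Consequently, for any $\epsilon>0$, we can choose the parameters so that four rotations bring $H$ to
\begin{equation}
\mathrm{const}+H_0+D+F,\qquad[D]_2,\ \|F\|_2\le\epsilon,
\label{eq:reduced}
\end{equation}
with all four levels in $H_0$, and with $\|A\|_3\le\epsilon$ for each generator. Once $V$ and $\ell$ are fixed, every sufficiently large $t$ works.

\textit{The topological phase.}
The full set of checks has local topological order in the following sense. There is a constant $r$ such that, for $|S|\le L/r$,
\begin{equation}
P_{\Gamma(S)}O_SP_{\Gamma(S)}=\langle O_S\rangle P_{\Gamma(S)},
\label{eq:LTO}
\end{equation}
where $\langle O_S\rangle$ is a number and $\Gamma(S)$ contains the checks within distance $r|S|$ of $S$. For rectangles in Kitaev's model this was shown in Ref.~\cite{Cui}. We verify it for our encoding and for disconnected $S$.

First let $O$ act well inside a rectangle $R$, and let $P$ impose all checks touching $R$. In a product eigenbasis of the level-1 checks and particle numbers, all $Q_c$ except the $Q_v$ are diagonal. The diagonal checks allow only the states of $R$ labeled by flux-free edge configurations. On these, $O$ is a combination of operators $|\xi'\rangle\langle\xi|$ with $\xi'=\xi$ on the boundary. Such configurations differ by a gauge transformation at interior vertices, so $P|\xi'\rangle\langle\xi|P=P|\xi\rangle\langle\xi|P$. All flux-free configurations of $R$ are gauge equivalent. The last operator is therefore independent of $\xi$, and its sum over $\xi$ is $P$. Hence $POP\propto P$. Operators of odd fermion parity give zero, since all allowed states have the same parity.

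For general $S$, surround each cell by a square of fixed size. Repeatedly replace two nearby rectangles by their bounding rectangle. Each merger increases the total perimeter by at most a constant, so we end with well-separated rectangles of size $O(|S|)$. Expanding $O_S$ in products over these rectangles proves Eq.~\eqref{eq:LTO}. The constant $r$ is independent of the six large parameters.

It follows that $F_S-F_S^\off-\langle F_S\rangle$ is anchored on $\Gamma(S)$, with norm at most $2|F_S|$. The set $\Gamma(S)$ has $O(|S|^3)$ elements. A given check belongs to it only if $S$ meets a region of $O(|S|^2)$ cells around that check. These terms therefore have anchored norm at most $C\delta^{-3}\|F\|_\kappa$ at $\kappa-\delta$. Terms with $|S|>L/r$ are put into a remainder. For $\kappa\ge1$, their sum has operator norm at most $L^2e^{-L/r}\|F\|_\kappa$, which later rotations do not change.

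We now iterate Eq.~\eqref{eq:step}, starting from Eq.~\eqref{eq:reduced}. Take $\kappa_0=2$, $\delta_m=1/[4(m+1)^2]$, and $\kappa_{m+1}=\kappa_m-2\delta_m>1$. The norms obey
\begin{align*}
v_{m+1}&\le16v_m(d_m+v_m/\delta_m),\\
d_{m+1}&\le(1+8v_m/\delta_m)d_m+C\delta_m^{-3}v_m .
\end{align*}
For small $\epsilon$, induction gives $v_m\le2^{-m}\epsilon$ and $d_m\le C'\epsilon\le1/2$. The required $\epsilon$ depends only on the layout of the checks, so it can be fixed before the six parameters are chosen. After $L$ steps we add the free sum to the remainder and obtain
\begin{equation}
\cU^\dagger H\,\cU=E_0+H_0+D+O(e^{-c_0L}),\quad[D]_1\le\tfrac12,
\label{eq:final}
\end{equation}
with the error measured in operator norm.

Since $D$ is anchored, $H_0+D$ vanishes on $\ker H_0$. For the gap we use an $\ell^1$ norm, as in Ref.~\cite{Yarotsky}. Let $\|\psi\|_*=\sum_\sigma\|\Pi_\sigma\psi\|$, where $\sigma$ now ranges over sets of checks on the whole torus. A term of $D$ annihilates $\Pi_\sigma\psi$ unless its anchor meets $\sigma$. Therefore
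\begin{equation}
\|D\psi\|_*\le\tfrac12\sum_\sigma J_\sigma\|\Pi_\sigma\psi\|.
\label{eq:rel}
\end{equation}
An eigenvector orthogonal to $\ker H_0$ with energy $E<1/2$ would satisfy
\[
\|D\psi\|_*=\|(H_0-E)\psi\|_*\ge\sum_\sigma(J_\sigma-E)\|\Pi_\sigma\psi\|,
\]
which contradicts Eq.~\eqref{eq:rel} because $J_\sigma\ge1$. The gap of $H$ is thus at least $1/3$ for large $L$. Since $V$ was fixed before $t$, this proves (i).

By Eq.~\eqref{eq:final} and the gap, the low-energy subspace is within $O(e^{-c_0L})$ of $\cU\ker H_0$. Applying Eq.~\eqref{eq:Lie} to the successive rotations gives
\[
\|\cU^\dagger O\,\cU\|_1\le C\|O\|_3
\]
uniformly in $L$, which is the sense in which $\cU$ is quasilocal. For a local observable $O$, the terms of $\cU^\dagger O\,\cU$ with $|S|\le L/r$ are scalars on $\ker H_0$ by Eq.~\eqref{eq:LTO}, and the others are exponentially small. This proves (ii).

The iteration did not use periodicity. The conclusions therefore survive any number-conserving perturbation with sufficiently small $\|\cdot\|_3$, including weak disorder in $W$ and in the hopping.

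\textit{Fractional excitations.}
Put $g^{\pm1}$, according to orientation, on the edges crossed by a path between two faces, and the identity elsewhere. Averaging over gauge transformations gives a normalized state $\psi$ with fluxes conjugate to $g$ and $g^{-1}$. It violates only two checks $Q_f$. By Eqs.~\eqref{eq:final} and \eqref{eq:rel}, the mean energy of $\cU\psi$ is at most $E_0+3+O(e^{-c_0L})$ at any separation.

Let $N_\Lambda$ count the particles in the square $\Lambda$ of cells within distance $\rho$ of the first flux, with the second more than $2\rho$ away. Let $\psi_0$ be a normalized state in $\ker H_0$. When Eq.~\eqref{eq:m} is summed over $\Lambda$, the $\theta_f$ leave only boundary edges. By gauge invariance, each edge variable is uniformly distributed in both $\psi$ and $\psi_0$. Hence
\[
\langle N_\Lambda\rangle_\psi-\langle N_\Lambda\rangle_{\psi_0}=q\chi(g).
\]

It remains to include $\cU$. Every term of every generator conserves particle number, so it commutes with $N_\Lambda$ unless it meets both $\Lambda$ and its complement. Write $\cU^\dagger N_\Lambda\cU-N_\Lambda$ as the sum of the increments $(e^{\ad}-1)N_\Lambda$ of the individual rotations, each conjugated by the later ones. By Eq.~\eqref{eq:Lie} and $\sum_mv_m/\delta_m<\infty$, this is a free sum with $\|\cdot\|_1\le C$, independently of $\rho$ and $L$. Each of its supports meets both $\Lambda$ and its complement.

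By Eq.~\eqref{eq:LTO}, a term with $|S|\le L/r$ has the same mean in $\psi$ and $\psi_0$ unless a flux lies within $r|S|$ of $S$. In that case $\diam S+r|S|\ge\rho-O(1)$, and so $w_1(S)\ge\rho^{1/2}e^{|S|/2}/C$. The total contribution is at most
\[
C\rho^{-1/2}\sum_{n\ge1}n^2e^{-n/2}+CL^2e^{-L/r}=O(\rho^{-1/2}),
\]
which proves (iii).

For bosons and $G=Z_2$, we obtain four ground states and holons carrying half a particle. These are the topological order and the fractional charge anticipated for the orbital RVB phase~\cite{SZL}. The choice $G=Z_k$ gives $k^2$ ground states and charge $1/k$. The choice $G=S_3$, with $\chi=1/2$ on transpositions, gives eight ground states and half-charged non-Abelian fluxes. For fermions, $G=Z_{2k}$ gives charge $1/k$. The doubling of the group is in line with the known constraints on fermionic insulators with even-denominator charges~\cite{Bultinck,Musser}.

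\textit{Experimental realization and detection.}
Hard-core dipolar bosons on a square lattice have been realized with erbium atoms~\cite{Su}, and shaped potentials can be projected through a microscope objective~\cite{Bakr}. Equation~\eqref{eq:H} requires no other type of ingredient. By (ii), the mean density has the periodicity of $W$, so a density wave of longer period would signal a competing phase. By (iii), the fractional charge appears directly in site-resolved number counting around a flux.

The potentials constructed here are not yet practical. The nested limits give a very large unit cell and a very small $\gamma$, and we have not evaluated either. Our result also does not decide whether the simple kagome geometry of Ref.~\cite{SZL} is topological. It shows that neither the dipolar tail nor Fermi statistics prevents topological order when only the potential can be designed. Finding a small unit cell with an accessible gap is the main remaining task.

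\end{document}
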